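\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cov}{\mathrm{cov}(\mathcal{M})}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{From determinacy to Nash equilibrium: the exact conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-player game structure is determined if one player has a winning strategy however the outcomes are divided into wins and losses. Le Roux's equilibrium-transfer theorem gives sufficient conditions for such a structure to have a pure Nash equilibrium when the outcomes are infinitely many. This article gives necessary and sufficient conditions on the preferences, for four classes of structures defined by the sizes of the strategy sets. In particular it settles the open case where only one player has countably many strategies. There the absence of infinite chains is not enough, and the exact condition is that the preference of this player be \emph{trap-free} and that of the opponent have finite height. For countably many outcomes, countability of the strategy set can be relaxed to size less than $\cov$, and this bound is optimal. Finally, the three-player version of the theorem that was left open is refuted.
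\end{abstract}

\section{Introduction}\label{sect:intro}

Determinacy theorems speak of games that are either won or lost, whereas game theory usually deals with many outcomes, ranked differently by the players. For two players the former setting says a lot about the latter. Gurvich~\cite{Gurvich75,Gurvich89} proved that a finite determined structure, also called a tight game form, has a Nash equilibrium for all payoffs. The zero-sum case goes back to Edmonds and Fulkerson~\cite{EF70}. Le Roux~\cite{LR14} found the finite result independently and extended it to infinite structures. His equilibrium-transfer theorem applies in three cases: when both preferences have finite height; when both strategy sets are countable and no preference has an infinite ascending sequence; and when the preferences are acyclic and one player can enforce a finite upward cone of her preference.

Later work has formalised the finite-outcome case and extended it to secure equilibria~\cite{LMS17}, and has shortened its proof~\cite{GN22}. To my knowledge the conditions of~\cite{LR14} have remained the best ones for infinitely many outcomes, and two questions of that article have remained open. The first is whether transfer holds when one strategy set is countable and the preferences have no infinite chain. The second concerns a weak three-player version of the theorem.

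This article determines the preferences for which transfer holds, and answers both questions in the negative. All equilibria are pure, and the ambient set theory is ZFC.

Section~\ref{sect:example} answers the first question by an example, Section~\ref{sect:def} gives the definitions, and Section~\ref{sect:main} states the results. Section~\ref{sect:tt} proves them and Section~\ref{sect:app} draws two consequences. Section~\ref{sect:lim} examines the cardinal bounds and the three-player question.

\subsection{From a counterexample to the general question}\label{sect:example}

Let the outcomes be $a$, $b$, and the pairs $(n,j)$ of natural numbers with $j\leq n$. Player $1$ prefers $a$ to every other outcome. Player $2$ prefers $b$ to every other outcome, and prefers $(n,k)$ to $(n,j)$ when $k<j$. There are no other comparisons, so the preferences are strict partial orders without infinite chains.

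Let $G_k:=\{(n,j)\mid k\leq j\leq n\}$. Player $1$ chooses either a number $k$ or a side $c$ of a coin. Player $2$ chooses either a sequence $f$ such that $f(k)\in G_{k+1}$ for all $k$, or a number $n$ together with a side $c'$. The outcome is read from the array below.
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{f}&\multicolumn{1}{c}{(n,c')}\\
\cline{2-3}
k & f(k) & (\max(n,k),k)\\
\cline{2-3}
c & f(0) & a\mbox{ if }c=c',\mbox{ and }b\mbox{ otherwise}\\
\cline{2-3}
\end{array}
\]

This structure is determined. Indeed, let $P$ be the set of outcomes that are winning for player $1$. If $P$ includes some $G_k$, she wins by playing $k$. Otherwise player $2$ wins by playing an $f$ that avoids $P$.

Yet there is no Nash equilibrium. In the top-left cell the outcome is some $(n,j)$ with $k<j$, and player $2$ can obtain $(n,k)$ instead. In the top-right cell player $1$ can obtain $a$, and in the bottom-left cell player $2$ can obtain $b$. The last cell is a game of matching pennies.

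Since player $1$ has countably many strategies, this answers the first question. It does not make one-sided countability useless, though. The long chains above belong to player $2$, and it will turn out that the same chains would be harmless if they belonged to player $1$. The task is thus to find out what each of the two preferences must avoid.

\subsection{Definitions}\label{sect:def}

The first definition follows~\cite{LR14}.

\begin{definition}[Structures, determinacy, equilibria]
A structure over a non-empty set $O$ of outcomes consists of non-empty strategy sets $S_1,S_2$ and a function $v:S_1\times S_2\to O$, which need not be onto.
\begin{itemize}
\item The range of $s_1\in S_1$ is $v(s_1,S_2)$, and that of $s_2\in S_2$ is $v(S_1,s_2)$. A strategy enforces every set that includes its range.
\item The structure is determined \textit{via} $R_1\subseteq S_1$ and $R_2\subseteq S_2$ if for all $P\subseteq O$, some strategy in $R_1$ enforces $P$ or some strategy in $R_2$ enforces $O\setminus P$. It is determined if it is determined \textit{via} $S_1$ and $S_2$.
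\item Preferences are binary relations $\prec_1,\prec_2$ on $O$, where $x\prec_i y$ means that player $i$ prefers $y$ to $x$. A profile $(s_1,s_2)$ is a Nash equilibrium if there is no $s_1'$ with $v(s_1,s_2)\prec_1v(s_1',s_2)$ and no $s_2'$ with $v(s_1,s_2)\prec_2v(s_1,s_2')$.
\item Given the preferences, transfer holds for a class of structures over $O$ if every structure in the class that is determined \textit{via} some $R_1$ and $R_2$ has a Nash equilibrium in $R_1\times R_2$.
\end{itemize}
\end{definition}

A \emph{path} of a relation $\prec$ is a finite or infinite sequence $x_0\prec x_1\prec\cdots$, possibly with repetitions. The relation is \emph{Noetherian} if it has no infinite path, \textit{i.e.} if its inverse is well-founded. It has \emph{finite height} if the lengths of its paths have a finite bound. Let $\up x:=\{y\mid x\prec y\}$ and $\down y:=\{x\mid x\prec y\}$. In a game, these arrows always refer to $\prec_1$. An element $x\in P$ is \emph{maximal in} $P$ if $x\prec y$ for no $y\in P$. Countable sets may be finite, and $\mathfrak c:=2^{\aleph_0}$.

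The next notion describes what the player with countably many strategies must avoid.

\begin{definition}[Trap]\label{def:trap}
A trap of a relation $\prec$ on $O$ is a non-empty family $\cG$ of non-empty subsets of $O$ such that
\[\forall G\in\cG,\ \exists H\in\cG,\ \forall y\in H,\quad G\cap\down y\in\cG.\]
Such an $H$ is a witness for $G$. A relation without a trap is trap-free.
\end{definition}

A trap is a set-valued analogue of an infinite path, and it may exist without any infinite chain. For instance, order $\N^2$ by $(n,i)\prec(m,j)$ iff $n<m$ and $i>j$. Then the cofinite subsets of the sets $\{n\}\times\N$ form a trap. On the other hand, Lemma~\ref{lem:trap} will show that every disjoint union of relations of finite height is trap-free. So is every Noetherian relation whose sets $\down y$ are finite, whatever its ordinal rank.

Throughout, $\cA$ denotes the set of the ranges of the strategies in $R_1$. The following facts will be used repeatedly.

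\begin{remark}\label{rmk:basic}
Let a structure be determined \textit{via} $R_1$ and $R_2$.
\begin{enumerate}
\item If player $1$ can enforce $P$ and player $2$ can enforce $T$, then $P\cap T\neq\emptyset$.
\item Whatever player $i$ can enforce is enforced by some strategy in $R_i$.
\item Player $2$ can enforce every set that meets all the members of $\cA$.
\item If player $1$ can enforce $P$, player $2$ can enforce $T$, and every element of $P\cap T$ is $\prec_2$-maximal in $P$ and $\prec_1$-maximal in $T$, then there is a Nash equilibrium in $R_1\times R_2$.
\end{enumerate}
\end{remark}

\begin{proof}
For the first item, play the two strategies against each other. The second follows from the first and from determinacy. In the third, no strategy in $R_1$ enforces the complement of the set. In the fourth, any strategies in $R_1$ and $R_2$ that enforce $P$ and $T$ form an equilibrium.
\end{proof}

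\subsection{Main results and proof of the simplest case}\label{sect:main}

\begin{theorem}[Exact equilibrium transfer]\label{thm:main}
Let $\prec_1$ and $\prec_2$ be binary relations on a non-empty set $O$. In each line below, transfer holds for the class of structures on the left if and only if the preferences satisfy the two conditions on the right.
\begin{center}
\upshape
\begin{tabular}{c|ll|ll}
 & $S_1$ & $S_2$ & $\prec_1$ & $\prec_2$\\
\hline
(a) & finite & arbitrary & acyclic & Noetherian\\
(b) & countable & of size $<\mathfrak c$ & Noetherian & Noetherian\\
(c) & countable & arbitrary & trap-free & finite height\\
(d) & arbitrary & arbitrary & finite height & finite height
\end{tabular}
\end{center}
The conditions remain sufficient when the size constraints bear on $R_1$ and $R_2$ only. They remain necessary when the strategy sets are further required to be countable in (a) and (b), and of size at most $\mathfrak c$ in (c) and (d).
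\end{theorem}

Sufficiency in (d), and in (b) for countable $S_1$ and $S_2$, is due to Le Roux~\cite{LR14}, who also observed that infinite paths prevent transfer. The third case of his theorem is generalised in Remark~\ref{rmk:local}. Under the continuum hypothesis, the four lines and Gurvich's finite case cover all sizes up to symmetry. The intermediate sizes are discussed in Section~\ref{sect:card}.

The sets $R_i$ stand for strategies of special interest, such as positional ones. If any equilibrium will do, lines (a) and (b) do not change, because their counterexamples will have no equilibrium at all. Lines (c) and (d), however, can be relaxed. Let $W$ be the set of the outcomes at which an infinite path of $\prec_1\cup\prec_2$ starts, and let
\[W_i:=\{x\in O\mid\exists y\in W,\ x\prec_iy\},\qquad\mbox{so that }W=W_1\cup W_2.\]
Each preference then needs to be constrained only where the \emph{other} player can improve within $W$.

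\begin{theorem}[Exact conditions for mere existence]\label{thm:plain}
Let $\prec_1$ and $\prec_2$ be strict partial orders on a non-empty set $O$.
\begin{enumerate}
\item Every determined structure over $O$ has a Nash equilibrium iff both orders are Noetherian and the restrictions ${\prec_1}|_{W_2}$ and ${\prec_2}|_{W_1}$ have finite height.
\item Every determined structure over $O$ with countable $S_1$ has a Nash equilibrium iff both orders are Noetherian, ${\prec_1}|_{W_2}$ is trap-free, and ${\prec_2}|_{W_1}$ has finite height.
\end{enumerate}
\end{theorem}

Let us prove sufficiency in line (a) right away. The basic move is to trade the favourite outcome of player $2$ for outcomes that player $1$ likes better. It comes from the finite-outcome proofs in~\cite{LR14,LMS17,GN22}.

\begin{proposition}\label{prop:finite}
Let a structure be determined \textit{via} a finite $R_1$ and some $R_2$. If $\prec_1$ is acyclic and $\prec_2$ is Noetherian, there is a Nash equilibrium in $R_1\times R_2$.
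\end{proposition}

\begin{proof}
For $A\in\cA$ let $m_A$ be $\prec_2$-maximal in $A$, and let $A':=(A\setminus\{m_A\})\cup\up m_A$. If player $2$ can enforce some $O\setminus A'$, Remark~\ref{rmk:basic}.4 applies to $A$ and $O\setminus A'$.

Otherwise every $A'$ includes a member of $\cA$. Since $\cA$ is finite and non-empty, there is a cyclic sequence $(A_l)_{l\in\mathbb Z/k\mathbb Z}$ in $\cA$ with $A_{l+1}\subseteq A_l'$ for all $l$. By acyclicity some $m:=m_{A_j}$ belongs to none of the sets $\up m_{A_l}$. So $m\notin A_{j+1}$, and $m\notin A_l$ implies $m\notin A_{l+1}$. Going around the cycle yields $m\notin A_j$, a contradiction.
\end{proof}

\section{The exact transfer theorems}\label{sect:tt}

This section proves sufficiency in lines (c) and (b), then builds the counterexamples, and finally assembles the theorems.

Countability of $R_1$ is used only to meet several requirements at once, so it can be relaxed at no cost. Let $\cov$ be the least number of meagre sets that cover the real line. Let us call $R_1$ \emph{small} if it is countable, or if $O$ is countable and $|R_1|<\cov$. The following fact is standard. Its first case is the Rasiowa--Sikorski lemma, and for the second see~\cite[Section 7]{Blass10}.

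\begin{lemma}\label{lem:generic}
Let $\mathbb P$ be a non-empty partial order and let $\mathcal D$ be a family of cofinal subsets of $\mathbb P$. If $\mathcal D$ is countable, or if $\mathbb P$ is countable and $|\mathcal D|<\cov$, some non-empty upward directed subset of $\mathbb P$ meets every member of $\mathcal D$.
\end{lemma}

\subsection{Trap-free preferences}

Let us first locate trap-freeness between finite height and the Noetherian property.

\begin{lemma}\label{lem:trap}
Let $\prec$ be a relation on $O$.
\begin{enumerate}
\item If $\prec$ is trap-free, it is Noetherian.
\item Assume that $r$ maps $O$ to the ordinals, that $x\prec y$ implies $r(y)<r(x)$, and that $r$ takes finitely many values on each $\down y$. Then $\prec$ is trap-free. This applies to disjoint unions of relations of finite height, and to Noetherian relations whose sets $\down y$ are finite.
\item Let $C$ contain every outcome that has both a predecessor and a successor. If ${\prec}|_C$ is trap-free, so is $\prec$.
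\end{enumerate}
\end{lemma}

\begin{proof}
The singletons along an infinite path form a trap, which proves the first item.

Now let $\cG$ be a trap and $G\in\cG$. Let $H$ be a witness for $G$, let $z$ belong to a witness for $H$, and set $G^+:=H\cap\down z$. Then $G^+\in\cG$ is also a witness for $G$. Each of its elements has a predecessor in $G$ and the successor $z$.

In the second item, $r$ is therefore finite-valued on every $G^+$. Among the $G\in\cG$ with finite image $r[G]$, take one with least $\max r[G]$. Then $\max r[G^+]<\max r[G]$, a contradiction. For the two applications, let $r$ be the rank function of the inverse of $\prec$.

In the third item, every $G^+$ is included in $C$, so $\{G\in\cG\mid G\subseteq C\}$ is a trap of ${\prec}|_C$.
\end{proof}

The trading of Proposition~\ref{prop:finite} need not terminate when $R_1$ is infinite. Whole sets of outcomes will be traded instead, and the next lemma provides the measure of progress.

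\begin{lemma}[Weights]\label{lem:weight}
Let $\prec$ be a trap-free relation on $O$. One can assign to each non-empty $G\subseteq O$ a weight $w(G)$ in a fixed well-ordered set, and a set $H(G)\subseteq O$, such that $w(K)<w(G)$ whenever $K$ is a non-empty subset of one of the following sets:
\[H(G),\qquad \up x\ \mbox{ for }x\in G,\qquad G\cap\down y\ \mbox{ for }y\notin H(G).\]
\end{lemma}

\begin{proof}
Define families $\cS_\alpha$ of subsets of $O$ by recursion on the ordinal $\alpha$:
\begin{align*}
\cS_{<\alpha}&:=\{\emptyset\}\cup\textstyle\bigcup_{\beta<\alpha}\cS_\beta,\\
H_\alpha(G)&:=\{y\in O\mid G\cap\down y\notin\cS_{<\alpha}\},\\
\cS_\alpha&:=\{G\subseteq O\mid H_\alpha(G)\in\cS_{<\alpha}\}.
\end{align*}
By induction these families are closed under taking subsets. The $\cS_{<\alpha}$ increase with $\alpha$, so $\cS_\theta\subseteq\cS_{<\theta}$ for some $\theta$. Let $\cG$ consist of the subsets of $O$ outside $\cS_{<\theta}$. If $G\in\cG$, then $G\neq\emptyset$ and $G\notin\cS_\theta$. So $H_\theta(G)\in\cG$, and $G\cap\down y\in\cG$ for all $y\in H_\theta(G)$. As there is no trap, $\cG$ is empty.

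For non-empty $G$ we may thus let $\sigma(G)$ be the least $\alpha$ with $G\in\cS_\alpha$, and $H(G):=H_{\sigma(G)}(G)$. By Lemma~\ref{lem:trap}.1 there is an ordinal-valued $r$ such that $x\prec y$ implies $r(y)<r(x)$. Let $\delta(G):=\sup\{r(x)+1\mid x\in G\}$, and order the weights $w(G):=(\delta(G),\sigma(G))$ lexicographically.

If $K\subseteq\up x$ with $x\in G$, then $\delta(K)\leq r(x)<\delta(G)$. In the other two cases $K\in\cS_{<\sigma(G)}$, so $\sigma(K)<\sigma(G)$. In these cases also $\delta(K)\leq\delta(G)$, because either $K\subseteq G$ or every element of $K$ has a predecessor in $G$.
\end{proof}

\begin{proposition}[One-sided transfer]\label{prop:one-sided}
Let a structure be determined \textit{via} a small $R_1$ and some $R_2$. If $\prec_1$ is trap-free and $\prec_2$ has finite height, there is a Nash equilibrium in $R_1\times R_2$.
\end{proposition}

\begin{proof}
Partition $O$ into finitely many numbered levels such that $y$ is on a higher level than $x$ whenever $x\prec_2y$. Apply Lemma~\ref{lem:weight} to $\prec_1$. Call \emph{cover} a finite list of non-empty sets, each included in a single level, whose union player $1$ can enforce. The non-empty levels form a cover, and the empty list does not.

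Finite multisets over a well-ordered set are well-founded under the operation of replacing one element with finitely many, possibly zero, smaller ones~\cite{DM79}. So let us take a cover whose multiset of weights is minimal. Let $G$ be a member of the cover on the highest level that occurs in it, and let $P$ be the union of the other members.

Call a set $F\subseteq O\setminus(P\cup H(G))$ \emph{good} if there are no $x\in F\cap G$ and $y\in F$ with $x\prec_1y$. For a finite good $F$ let
\[N(F):=P\ \cup\ H(G)\ \cup\bigcup_{x\in F\cap G}\up x\ \cup\ \bigcup_{y\in F}(G\cap\down y).\]
Player $1$ cannot enforce $N(F)$. Otherwise, cut along the levels the finitely many sets that follow $P$ in this union, and substitute the non-empty pieces for $G$ in the cover. By Lemma~\ref{lem:weight} each piece weighs less than $G$, which contradicts minimality.

Therefore every $A\in\cA$ contains some $z\notin N(F)$. The set $F\cup\{z\}$ is good, by definition of $N(F)$ and irreflexivity of $\prec_1$. So, among the finite good sets ordered by inclusion, those that meet a given $A\in\cA$ are cofinal. The empty set is good, so Lemma~\ref{lem:generic} provides a directed family of finite good sets whose union $T$ meets every $A\in\cA$. This $T$ is good, and player $2$ can enforce it by Remark~\ref{rmk:basic}.3.

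Player $1$ can enforce $P\cup G$, and $(P\cup G)\cap T=G\cap T$. The elements of $G\cap T$ are $\prec_2$-maximal in $P\cup G$ by choice of the level of $G$, and $\prec_1$-maximal in $T$ because $T$ is good. Remark~\ref{rmk:basic}.4 concludes.
\end{proof}

\subsection{Noetherian preferences}

Line (b) follows from a condition on the structure that does not mention the number of strategies. Below, the blocks of a partition may be empty.

\begin{definition}[Finite determinacy]
A structure is finitely determined if for every partition $(X,Y,Z)$ of $O$ there is a finite $F\subseteq Z$ such that player $1$ can enforce $X\cup F$ or player $2$ can enforce $Y\cup F$.
\end{definition}

The shrinking argument in the next proof is a variant of the elimination of dominated outcomes of~\cite{LR14}. Three-block partitions were already used for finite structures by Gurvich~\cite{Gurvich89}.

\begin{proposition}\label{prop:noeth}
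Let a structure be finitely determined, and determined \textit{via} $R_1$ and $R_2$. If both preferences are Noetherian, there is a Nash equilibrium in $R_1\times R_2$.
\end{proposition}

\begin{proof}
Let $\lhd_i$ be a well-order of $O$ in which better outcomes come first, \textit{i.e.} $x\prec_iy$ implies $y\lhd_ix$. Call a partition $(X,Y,Z)$ \emph{admissible} if player $1$ can enforce $X\cup Z$, player $2$ can enforce $Y\cup Z$, and $z\lhd_2x$ and $z\lhd_1y$ whenever $z\in Z$ and, respectively, $x\in X$ and $y\in Y$. The partition $(\emptyset,\emptyset,O)$ is admissible. Take an admissible partition for which the pair of order types of $Z$ under $\lhd_1$ and $\lhd_2$ is lexicographically least. By Remark~\ref{rmk:basic}.1, $Z\neq\emptyset$.

For $z\in Z$ let $Z_i(z):=\{z'\in Z\mid z\unlhd_iz'\}$. Player $1$ can enforce $X\cup Z_2(z)$. Otherwise player $2$ could enforce the complement, so $(X\cup Z_2(z),Y,Z\setminus Z_2(z))$ would be admissible, with no greater first order type and a smaller second one. Similarly, player $2$ can enforce $Y\cup Z_1(z)$.

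By finite determinacy, and since these two facts are symmetric, we may assume that player $1$ can enforce $X\cup F$ for some finite $F\subseteq Z$. Then $F$ meets every $Z_1(z)$, so the $\lhd_1$-last element $m$ of $F$ is last in $Z$. Hence player $2$ can enforce $Y\cup\{m\}$. It follows that $m\in Z_2(z)$ for all $z\in Z$, so $Z_2(m)=\{m\}$ and player $1$ can enforce $X\cup\{m\}$. By admissibility, Remark~\ref{rmk:basic}.4 applies to $X\cup\{m\}$ and $Y\cup\{m\}$.
\end{proof}

\begin{lemma}\label{lem:fin-det}
If a structure is determined \textit{via} a small $R_1$ and some $R_2$ with $|R_2|<\mathfrak c$, it is finitely determined.
\end{lemma}

\begin{proof}
Let $(X,Y,Z)$ be a partition such that player $1$ can enforce no $X\cup F$ with $F\subseteq Z$ finite. Then $A\cap Z$ is infinite for each $A\in\cA$ disjoint from $Y$. Order by extension the injections from the sets $\{0,1\}^{<n}$ of binary words into $Z$, where $n\in\N$. For each $A$ as above, the injections that map all the words of some length into $A$ are cofinal. By Lemma~\ref{lem:generic} there is one injection $p$, from a set of binary words into $Z$, that has this property for all such $A$.

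For $\xi\in\{0,1\}^\N$ let $T_\xi$ be the set of the values of $p$ on prefixes of $\xi$. The set $Y\cup T_\xi$ meets every member of $\cA$, so some $t_\xi\in R_2$ enforces it. Since $|R_2|<\mathfrak c$, there are $\xi\neq\eta$ with $t_\xi=t_\eta$. This strategy enforces $Y\cup(T_\xi\cap T_\eta)$, and $T_\xi\cap T_\eta$ is finite because $p$ is injective.
\end{proof}

\subsection{Obstructions}

All the remaining two-player counterexamples are instances of one construction. It abstracts Section~\ref{sect:example} as well as the counterexamples of~\cite{LR14}, where sets of outcomes also serve as strategies next to a few auxiliary ones.

\begin{definition}[Obstruction]
Let $Q\subseteq O$ be countable and let $\cG$ be a non-empty family of non-empty subsets of $Q$. A transversal is a subset of $Q$ that meets every member of $\cG$. The family $\cG$ is an obstruction of type $1$ (resp. type $2$) on $Q$ if for every $G\in\cG$ and every transversal $T$, some element of $G\cap T$ is not $\prec_1$-maximal in $T$ (resp. not $\prec_2$-maximal in $G$).
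\end{definition}

\begin{lemma}\label{lem:construct}
Let $\cG$ be an obstruction on $Q$, and let $\cT$ be a family of transversals such that every transversal includes a member of $\cT$. There is a structure over $O$ with $S_1=\cG\sqcup\N$ and $S_2=\cT\sqcup\N$ that is determined \textit{via} $\cG$ and $\cT$ and has no Nash equilibrium in $\cG\times\cT$. If $Q\subseteq W_2$ for type $1$, or $Q\subseteq W_1$ for type $2$, the structure can be chosen without any Nash equilibrium.
\end{lemma}

\begin{proof}
For $G\in\cG$ and $T\in\cT$ let $v(G,T)\in G\cap T$ be an element as in the definition of an obstruction. Fix $G_0\in\cG$ and $T_0\in\cT$.
\begin{itemize}
\item For type $1$, let $m\mapsto v(m,T)$ map $\N$ onto $T$, and let $v(G,n):=v(G,T_0)$.
\item For type $2$, let $n\mapsto v(G,n)$ map $\N$ onto $G$, and let $v(m,T):=v(G_0,T)$.
\end{itemize}
For now $v$ is arbitrary on $\N\times\N$. Each strategy $G$ enforces the set $G$, and each $T$ enforces $T$. If $P\subseteq O$ includes no member of $\cG$, then $Q\setminus P$ is a transversal and includes a member of $\cT$. So the structure is determined \textit{via} $\cG$ and $\cT$. From the profile $(G,T)$, player $1$ can reach all of $T$ for type $1$, and player $2$ can reach all of $G$ for type $2$. So this profile is not an equilibrium.

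Now make the additional assumption. For type $1$ we have $v(m,T)\in Q\subseteq W_2$, and $v(G,n)\in W_1$ because it has a $\prec_1$-successor in $Q\subseteq W$. For type $2$ the same two memberships hold for symmetric reasons. By repeatedly adding successors, find a countable $V$ with $Q\subseteq V\subseteq W$ such that each $x\in V\cap W_i$ has a $\prec_i$-successor in $V$, for $i=1,2$. Let $e:\N\to V$ take every value infinitely often, and set $v(m,n):=e(m+n)$.

Against a strategy in $\N$, either player can reach all of $V$. So player $1$ can improve upon $(G,n)$, player $2$ can improve upon $(m,T)$, and one of them can improve upon $(m,n)$ since $V\subseteq W_1\cup W_2$.
\end{proof}

\begin{lemma}\label{lem:obstruct}
Let $C\subseteq O$.
\begin{enumerate}
\item If ${\prec_1}|_C$ has a trap, there is a countable obstruction of type $1$ on some $Q\subseteq C$.
\item If ${\prec_2}|_C$ does not have finite height, there is a countable obstruction of type $2$ on some $Q\subseteq C$.
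\end{enumerate}
\end{lemma}

\begin{proof}
For each member $G$ of the trap choose a witness $H_G$ and an element $x_G\in G$. Starting from one member of the trap, close off in countably many steps to obtain a countable subfamily $\cG$ and a countable $Q\subseteq C$ such that, for all $G\in\cG$,
\[H_G\in\cG,\qquad x_G\in Q,\qquad G\cap\down y\in\cG\ \mbox{ for all }y\in H_G\cap Q.\]
The sets $G\cap Q$ for $G\in\cG$ are non-empty. Let $T$ be a transversal of them and let $G\in\cG$. There is some $y\in T\cap H_G$, and then some $x\in T\cap G\cap\down y$. This $x$ is not $\prec_1$-maximal in $T$, so these sets form an obstruction of type $1$.

For the second item choose, for each $n$, a path $x_{n,n}\prec_2\dots\prec_2x_{n,0}$ in $C$. Let $G_k:=\{x_{n,j}\mid k\leq j\leq n\}$ and $Q:=G_0$. For each $k$, a transversal meets $G_{k+1}$, so it contains some $x_{n,j}$ with $j>k$. This element of $G_k$ has the successor $x_{n,j-1}\in G_k$.
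\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency, with the constraints on $R_1$ and $R_2$, is Proposition~\ref{prop:finite} for (a), Proposition~\ref{prop:noeth} with Lemma~\ref{lem:fin-det} for (b), Proposition~\ref{prop:one-sided} for (c), and the finite-height case of the equilibrium-transfer theorem~\cite{LR14} for (d).

For necessity in (a) and (b), take a cycle or an infinite path of $\prec_i$, as appropriate. Let player $i$ choose the outcome among its elements, the opponent having a single strategy. This structure is determined and has no equilibrium.

If a condition of (c) fails, Lemma~\ref{lem:obstruct} with $C:=O$ gives a countable obstruction. Lemma~\ref{lem:construct}, applied to the family of all transversals, refutes transfer with $S_1$ countable and $|S_2|\leq\mathfrak c$. In particular $\prec_2$ must have finite height in (d), and so must $\prec_1$, by exchanging the players.
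\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
The orders must be Noetherian, as above. The other conditions are necessary by Lemma~\ref{lem:obstruct}, with $C:=W_2$ in its first item and $C:=W_1$ in its second, together with the last part of Lemma~\ref{lem:construct}. For the finite height of ${\prec_1}|_{W_2}$, exchange the players again.

Conversely, assume the conditions, and let a determined structure of the relevant class have no equilibrium. An infinite sequence of profitable deviations starts at every profile, so all the values of $v$ are in $W$. Let
\[{\prec_1'}:={\prec_1}\cap(O\times W_2)\qquad\mbox{and}\qquad{\prec_2'}:={\prec_2}\cap(O\times W_1).\]
Suppose that player $1$ can improve upon a profile $s$. Since $\prec_1$ is transitive and Noetherian, she can improve to a profile $s'$ upon which she cannot improve further. Then player $2$ can improve upon $s'$, so $v(s')\in W_2$ and $v(s)\prec_1'v(s')$. The same holds with the players exchanged. Hence there is no equilibrium for $\prec_1'$ and $\prec_2'$ either.

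Every outcome that has a $\prec_1'$-predecessor is in $W_2$, and ${\prec_1'}|_{W_2}={\prec_1}|_{W_2}$. So $\prec_1'$ inherits finite height from ${\prec_1}|_{W_2}$, and it inherits trap-freeness by Lemma~\ref{lem:trap}.3. Likewise $\prec_2'$ has finite height. This contradicts line (d) or (c) of Theorem~\ref{thm:main}.
\end{proof}

For a given structure, the sufficient conditions need only hold locally. When $C$ is finite, the remark below gives back the third case of the theorem of~\cite{LR14}.

\begin{remark}\label{rmk:local}
Let player $i$ be able to enforce a set $C$ that is closed under $\prec_i$-successors. Then the sufficient conditions of Theorem~\ref{thm:main} need only be checked for ${\prec_1}|_C$ and ${\prec_2}|_C$.
\end{remark}

\begin{proof}
Let $j$ be the opponent. Set ${\prec_i'}:={\prec_i}|_C\cup((O\setminus C)\times C)$ and ${\prec_j'}:={\prec_j}|_C\cup(C\times(O\setminus C))$. Each of the four properties passes from the restrictions to these relations, by Lemma~\ref{lem:trap}.3 in the case of trap-freeness. So there is an equilibrium in $R_1\times R_2$ for them. Its outcome $x$ is in $C$, since player $i$ can enforce $C$. For $x\in C$ and $k=1,2$, $x\prec_ky$ implies $x\prec_k'y$, so the profile is an equilibrium of the original game.
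\end{proof}

\section{Applications of the exact transfer theorems}\label{sect:app}

It is shown in~\cite{LR14} that transfer may hold for two partial orders and fail for all their linear extensions. The first corollary explains this phenomenon: linear preferences tolerate only a finite amount of conflict.

\begin{corollary}
Let $\prec_1$ and $\prec_2$ be strict linear orders on $O$. Every determined structure over $O$ has a Nash equilibrium iff the orders are Noetherian and coincide on a cofinite set that is upward closed for both.
\end{corollary}

\begin{proof}
We may assume that the orders are Noetherian. The sets that are upward closed for both and on which they coincide are nested, so their union $U$ is the greatest one. No infinite path of $\prec_1\cup\prec_2$ starts in $U$. If $U=O$, then $W=\emptyset$. Otherwise the best outcomes $a$ and $b$ of players $1$ and $2$ in $O\setminus U$ differ, by maximality of $U$, so $a\prec_2b\prec_1a$. Hence $W=O\setminus U$, $W_1=W\setminus\{a\}$, and $W_2=W\setminus\{b\}$. A linear order has finite height iff it is finite, so Theorem~\ref{thm:plain} concludes.
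\end{proof}

The second corollary uses the fact that only the $R_i$ are counted. A multi-outcome priority game is played from a given vertex of a possibly infinite sink-free graph. Each vertex has an owner and a priority in $\N$. The outcome is a function of the least priority that occurs infinitely often, with a default outcome if there is none. As explained in~\cite{LR14}, a theorem of Gr\"adel and Walukiewicz~\cite{GW06} implies that these structures are determined \textit{via} positional strategies.

\begin{corollary}
Let player $1$ own finitely many vertices of a multi-outcome priority game. There is a positional Nash equilibrium in each of the following cases.
\begin{itemize}
\item Her vertices have finitely many successors, $\prec_1$ is acyclic, and $\prec_2$ is Noetherian.
\item Her vertices have countably many successors, $\prec_1$ is trap-free, and $\prec_2$ has finite height.
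\end{itemize}
\end{corollary}

\begin{proof}
She has finitely (resp. countably) many positional strategies, so line (a) (resp. (c)) of Theorem~\ref{thm:main} applies.
\end{proof}

\section{Limits of further transfer}\label{sect:lim}

\subsection{Set-theoretic limits}\label{sect:card}

This section considers countably many outcomes and strategy sets of intermediate size. It uses the following standard notions and facts, for which see~\cite{Blass10}.
\begin{itemize}
\item $\mathfrak d$ is the least size of a family in $\N^\N$ such that every function is eventually dominated by some member. It satisfies $\cov\leq\mathfrak d$.
\item There is $\mathcal E\subseteq\N^\N$ of size $\cov$ such that for every $g\in\N^\N$, some $f\in\mathcal E$ satisfies $f(n)\neq g(n)$ for all large $n$. This is due to Bartoszy\'nski~\cite{Bart87}.
\item $\mathfrak r$ is the least size of a family of infinite subsets of $\N$ such that no single set splits every member into two infinite parts.
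\item $\mathfrak u$ is the least size of a base of a non-principal ultrafilter on $\N$.
\end{itemize}

By Proposition~\ref{prop:one-sided}, line (c) extends to $|R_1|<\cov$ when $O$ is countable. This bound is optimal. The case distinction in the proof is modelled on the description of $\cov$ as a minimum of two cardinals in~\cite{HMM10}.

\begin{proposition}\label{prop:cov}
There is a determined structure with $O$ countable and $|S_1|\leq\cov$ that has no Nash equilibrium for some trap-free $\prec_1$ and some $\prec_2$ of finite height.
\end{proposition}

\begin{proof}
It suffices to find a trap-free $\prec_1$ on a countable set $Q$ with an obstruction of type $1$ and size at most $\cov$. Indeed, add two outcomes $a$ and $b$, add $x\prec_1a$ for all $x\neq a$, and let $\prec_2$ consist of $x\prec_2b$ for all $x\neq b$. Then $\prec_1$ is still trap-free by Lemma~\ref{lem:trap}.3, and $Q\subseteq W_2$, so Lemma~\ref{lem:construct} applies.

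\medskip

First assume that $\cov=\mathfrak d$. Let $Q:=\N^2$ and let $(n,i)\prec_1(m,j)$ iff $m<n<j$. This non-transitive relation is trap-free by Lemma~\ref{lem:trap}.2 with $r(n,i):=n$. Let $\cG$ consist of the sets
\[G_{f,k}:=\{(n,i)\mid n\geq k,\ i\geq f(n)\},\]
where $k\in\N$ and $f$ ranges over a dominating family of size $\mathfrak d$. A transversal $T$ has an infinite intersection with $\{n\}\times\N$ for infinitely many $n$, since otherwise it would miss some member of $\cG$. Given $G_{f,k}$, take two such indices $m<n$ with $n\geq k$. There are $(m,j)\in T$ with $j>n$ and $(n,i)\in T$ with $i\geq f(n)$. So $(n,i)\in G_{f,k}\cap T$ is not $\prec_1$-maximal in $T$.

\medskip

Now assume that $\cov<\mathfrak d$. The family $\mathcal E$ is then not dominating, so there is $h\in\N^\N$ such that every $f\in\mathcal E$ satisfies $f(n)<h(n)$ infinitely often. Let $(Q,\prec_1)$ be the disjoint union of one finite chain of each length, which is trap-free by Lemma~\ref{lem:trap}.2. Call $G\subseteq Q$ \emph{tall} if it includes arbitrarily long chains. For a tall $G$, choose distinct components $C_0,C_1,\dots$ of $Q$ such that $G\cap C_n$ includes $h(n)$ disjoint blocks $K_{n,0},\dots,K_{n,h(n)-1}$, each of size $n+1$. The \emph{children} of $G$ are the sets
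\[\bigcup\{K_{n,f(n)}\mid n\geq k,\ f(n)<h(n)\}\qquad\mbox{for }f\in\mathcal E\mbox{ and }k\in\N.\]
They are tall subsets of $G$. For each $n$, an antichain meets at most one block $K_{n,j}$. Let $g(n)$ be its index, or $0$ if there is none. Applying the property of $\mathcal E$ to $g$ shows that the antichain misses some child of $G$.

Let $\cG$ be the closure of $\{Q\}$ under taking children, so $|\cG|\leq\cov$. If $T$ is a transversal and $G\in\cG$, then $G\cap T$ meets every child of $G$, so it is not an antichain. Therefore $\cG$ is an obstruction of type $1$.
\end{proof}

One may also wish for a symmetric form of line (b), where both strategy sets are merely smaller than $\mathfrak c$. Since $\mathfrak r=\mathfrak c$ and $\mathfrak u<\mathfrak c$ are each consistent relative to ZFC~\cite{Blass10}, the next proposition shows that, for countably many outcomes, this form is independent of ZFC.

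\begin{proposition}\label{prop:ru}
\hfill
\begin{enumerate}
\item If $O$ is countable, both preferences are Noetherian, and the structure is determined \textit{via} $R_1$ and $R_2$ of size less than $\mathfrak r$, there is a Nash equilibrium in $R_1\times R_2$.
\item There is a determined structure with $O$ countable and $|S_1|=|S_2|=\mathfrak u$ that has no Nash equilibrium for some Noetherian preferences.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first item it suffices, by Proposition~\ref{prop:noeth}, to prove finite determinacy. Suppose that it fails for $(X,Y,Z)$. Then $Z$ is infinite, by determinacy. Consider the ranges of the strategies in $R_1$ that avoid $Y$ and of those in $R_2$ that avoid $X$. Their traces on $Z$ are infinite and fewer than $\mathfrak r$, so some $P\subseteq Z$ splits them all. No strategy in $R_1$ enforces $X\cup P$ and none in $R_2$ enforces $Y\cup(Z\setminus P)$, a contradiction.

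For the second item let $Q:=\N$, let $m\prec_1n$ iff $n<m$, and let $\cG$ be a base of size $\mathfrak u$ of a non-principal ultrafilter. The transversals are the members of the ultrafilter. Every $G\cap T$ is infinite, so $\cG$ is an obstruction of type $1$. Add $a$ and $b$ as in Proposition~\ref{prop:cov} and apply Lemma~\ref{lem:construct} with $\cT:=\cG$.
\end{proof}

\subsection{Three-player limits}\label{sect:three}

A three-player structure yields two-player structures by \emph{slicing}, \textit{i.e.} fixing the strategy of one player, and by \emph{merging} two players into one. Determinacy of the mergers alone does not give equilibria~\cite{Gurvich75}; see~\cite{BGMOV} for further examples. Le Roux~\cite{LR14} asked whether, for some fixed $n$, it is enough that all slices and mergers be determined and that all preferences of height at most $n$ yield an equilibrium. He refuted the case $n=2$. The construction below refutes every $n$. Its coalition lines generalise the Latin-square cylinders of his counterexamples.

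\begin{proposition}
For every $n\geq1$ there is a finite three-player structure such that:
\begin{enumerate}
\item all its slices and mergers are determined;
\item all preferences without a path $o_0\prec\dots\prec o_n$ yield a Nash equilibrium;
\item some strict linear preferences yield no Nash equilibrium.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a,b,c$ be the players, $m:=n+3$, and $O:=\{0,\dots,m-1\}$, with sums taken modulo $m$. A strategy $q_x$ of player $p$ names a player $q$ and a natural number $x$, where $x<2m$ if $q\neq p$ and $x<n$ if $q=p$. A \emph{$p$-line} is a set of profiles obtained by fixing the strategies of the two players other than $p$. There are two kinds of special lines.
\begin{itemize}
\item A \emph{coalition line} is a $p$-line where both other players name $p$. The outcome on it is the sum of their two numbers.
\item For each $i<n$ there are five \emph{test lines}, with the following outcomes:
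\[v(\cdot,b_i,c_i):=v(a_i,\cdot,c_i):=i,\qquad v(\cdot,b_i,a_i):=v(a_i,\cdot,b_i):=i+1,\]
\[v(a_i,b_i,s):=i\ \mbox{ if }s=c_i,\mbox{ and }i+1\mbox{ otherwise}.\]
\end{itemize}
The other lines are \emph{ordinary}. At a profile on no special line, the outcome is the sum of the three numbers.

Inspection of the names shows that a coalition line meets no other special line. Test lines with different indices are disjoint, since they fix some common coordinate differently. Those with index $i$ meet only at $(a_i,b_i,c_i)$, $(a_i,b_i,a_i)$ and $(a_i,b_i,b_i)$, where their values agree. So $v$ is well defined.

Every outcome occurs on every ordinary $p$-line. Indeed, fix $q\neq p$ and let $p$ play $q_x$ for $m\leq x<2m$. None of these profiles is on a test line. Either none of them is on a coalition line, or all are on coalition lines whose sum involves $x$. In both cases the outcome is $x$ plus a constant.

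\medskip

Any two players can jointly enforce any single outcome by a coalition line, so the mergers are determined. For the slices there are three cases.
\begin{itemize}
\item If the fixed player names another player $q$, the remaining player can enforce any single outcome by naming $q$ too.
\item If $c$ is fixed at $c_i$, both $a$ and $b$ can enforce $\{i\}$.
\item If $a$ is fixed at $a_i$ or $b$ at $b_i$, then $c$ can enforce each of $\{i\}$ and $\{i+1\}$, and the remaining player can enforce $\{i,i+1\}$.
\end{itemize}
In each case the slice is determined, which proves the first claim.

Preferences as in the second claim are irreflexive, and $i\prec_ci+1$ fails for some $i<n$. Then $(a_i,b_i,c_i)$ is an equilibrium.

For the third claim let $\prec_c$ be the usual order, with best outcome $n+2$, and let $\prec_a$ and $\prec_b$ be linear orders with best outcomes $0$ and $n+1$. At a profile that lies on two ordinary lines, two players can each reach their best outcome, and at most one of them already has it. Only the crossings of test lines remain. At $(a_i,b_i,c_i)$ player $c$ can improve from $i$ to $i+1$. At $(a_i,b_i,a_i)$ the $b$-line is ordinary, and at $(a_i,b_i,b_i)$ the $a$-line is ordinary. The outcome $i+1\in\{1,\dots,n\}$ of these two profiles is the best one of neither $a$ nor $b$, so they are not equilibria either.
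\end{proof}

\section{Conclusion}

This article has replaced the sufficient conditions of the equilibrium-transfer theorem with exact ones. When a player has countably many strategies, the answer changes precisely when the opponent has continuum many. Below this size Noetherian preferences suffice. From this size on, the preference of the first player must be trap-free and that of the opponent must have finite height. If the equilibrium is not required to use distinguished strategies, and the preferences are Noetherian partial orders, these two conditions matter only on $W_2$ and $W_1$ respectively.

The classification is incomplete in one range, namely when both strategy sets are uncountable and one of them is smaller than the continuum. This range is empty under the continuum hypothesis. For countably many outcomes, the threshold for line (c) is exactly $\cov$. For Noetherian preferences, however, Proposition~\ref{prop:ru} only places the least common size of the two strategy sets in a counterexample between $\mathfrak r$ and $\mathfrak u$. I do not know this size when $\mathfrak r<\mathfrak u$, nor whether uncountably many outcomes can lower either threshold.

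\end{document}
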